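\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The Torelli property for curves with few nodes and cusps]
{A short proof of the Torelli property for plane curves with few nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C34, Secondary 14H50, 32S05}

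\keywords{plane curve, logarithmic vector fields, Jacobian ideal, Torelli property}

\begin{abstract}
Dimca and Sernesi proved that a singular plane curve with few nodes and cusps is determined by its bundle of logarithmic vector fields. We give a short proof of this theorem, using only Serre duality on $\PP^2$ and the orders of vanishing of the partial derivatives at one singular point. The proof applies to every reduced curve of degree $d\geq 4$ that has a node or a cusp and whose singular subscheme imposes independent conditions on the curves of degree $d-4$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $C:f=0$ be a reduced curve of degree $d$ in the complex projective plane, and let $T\langle C\rangle$ be its sheaf of logarithmic vector fields. After Dolgachev and Kapranov \cite{DK}, one calls $C$ Torelli when this sheaf determines the curve. Smooth curves were treated by Ueda and Yoshinaga \cite{UY}. The main theorem of Dimca and Sernesi \cite{DS} says that an irreducible nodal curve of degree $d\geq 4$ with $n$ nodes is Torelli if $0<n<(d-1)/2$. It comes with a sharper form, involving the position of the nodes, and with a version allowing cusps. In this note we give a short proof of all three statements.

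The earlier proofs have two steps, a plan due to \cite{UY} which we keep. One first recovers from $T\langle C\rangle$ the vector space $V_f$ spanned by $f_x,f_y,f_z$, and then one recovers $C$ from $V_f$.

For the first step, Dimca and Sernesi identify $H^1_*(T\langle C\rangle)$ with the local cohomology of the Jacobian ring, and they study the multiplication by forms of degree $d-1$ on this module. This requires a vanishing theorem for Jacobian syzygies, which they take from Hodge theory. Dimca later obtained the vanishing from a duality of Cayley-Bacharach type in \cite{D2}, and from the bounds of du Plessis and Wall in \cite{D3}. For plane curves, both papers reach the bound $\tau(C)\leq (d-2)/2$ on the global Tjurina number. Faenzi and Marchesi \cite{FM} extend the same argument to non-isolated singularities, with the vanishing as a hypothesis. The second step is a case analysis in \cite{DS}. In \cite{D2}, \cite{D3}, \cite{FM} it rests on a theorem of Wang \cite{W}, proved with Jordan normal forms, which describes the polynomials not determined by their Jacobian ideal.

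Our proof needs neither the local cohomology module, nor a theorem on syzygies, nor a description of the exceptional polynomials. In the second section we check that the hypotheses of \cite{DS} force the singular subscheme of $C$ to impose independent conditions in degree $d-4$. In the third section we observe that, by Serre duality, this is the vanishing of the obstruction to extending maps $T\langle C\rangle\to\OO(1)$ to $\OO(1)^3$. The first step follows at once, see Proposition \ref{step1}.

The last section contains the second step, Lemma \ref{step2}, in which we only compare orders of vanishing at a single node or cusp. The results of \cite{DS} are then contained in Theorem \ref{main}, where the numerical bound becomes $\tau(C)\leq d-3$. Theorem \ref{criterion} is the more general statement that the proof yields.

\section{A vanishing result for the defect of the singular subscheme} \label{sec:defect}

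Set $S=\C[x,y,z]$ and $\OO=\OO_{\PP^2}$. For $f\in S_d$ we write $\nabla f=(f_x,f_y,f_z)$, and we denote by $V_f\subset S_{d-1}$ the span of these three derivatives. When $C:f=0$ is reduced, they generate the ideal sheaf $\J_f$ of a finite scheme $\Sigma_f$, the singular subscheme of $C$, whose length is $\tau(C)$. We put
$$I_m(C)=H^0(\J_f(m))\subset S_m, \qquad \defect_k\Sigma_f=h^1(\J_f(k)).$$
Since $H^1(\OO(k))=0$, the defect $\defect_k\Sigma_f$ is zero exactly when the restriction map $S_k\to H^0(\OO_{\Sigma_f}(k))$ is onto.

In local analytic coordinates, $\J_f$ is the ideal $(u,v)$ at a node $uv=0$ and the ideal $(u^2,v)$ at a cusp $v^2=u^3$. So if the singularities of $C$ are $n$ nodes and $\kappa$ cusps, then $\tau(C)=n+2\kappa$. Moreover $I_m(C)$ is then the linear system used in \cite{DS}: it consists of the forms vanishing at all the singular points, and along the tangent direction at each cusp.

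The next lemma collects two standard facts on finite subschemes of the plane.

\begin{lem} \label{defect}
Let $C:f=0$ be a reduced singular curve of degree $d\geq 4$. Then $\defect_{d-4}\Sigma_f=0$ in each of the following cases.

\medskip

\noindent (i) $\tau(C)\leq d-3$.

\medskip

\noindent (ii) The base locus of $I_m(C)$ is $0$-dimensional for some $m$ with $2m\leq d-2$.
\end{lem}

\proof
(i) Choose an affine chart containing $\Sigma_f$. Let $A$ be the coordinate ring of $\Sigma_f$, and let $A_k\subset A$ be the image of the polynomials of degree at most $k$. If $A_k=A_{k+1}$, then $A_k$ is an ideal containing $1$, so $A_k=A$. Hence $\dim A_k\geq\min(k+1,\tau(C))$, and $A_{d-4}=A$.

(ii) Two general elements of $I_m(C)$ have no common factor, so they define a finite complete intersection $W\supset\Sigma_f$. The Koszul sequence
$$0\to\OO(-2m)\to\OO(-m)^2\to\I_W\to 0$$
embeds $H^1(\I_W(d-4))$ in $H^2(\OO(d-4-2m))$, which is zero because $d-4-2m\geq -2$. Thus $S_{d-4}$ maps onto $H^0(\OO_W(d-4))$, and therefore onto its quotient $H^0(\OO_{\Sigma_f}(d-4))$.
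\endproof

\section{Logarithmic vector fields and the span of $f_x,f_y$ and $f_z$} \label{sec:log}

A local vector field on $\PP^2$ is a section of $\OO(1)^3$ modulo multiples of the Euler field. By Euler's formula, it is tangent to the reduced curve $C:f=0$ if and only if it has a representative annihilating $f$, and this representative is unique. This gives the usual exact sequence
\begin{equation} \label{seq}
0\longrightarrow T\langle C\rangle\xrightarrow{\ i_f\ }\OO(1)^3\xrightarrow{\ \nabla f\ }\J_f(d)\longrightarrow 0.
\end{equation}
In particular $T\langle C\rangle$ has rank $2$ and first Chern class $3-d$.

\begin{prop} \label{step1}
Let $C:f=0$ be a reduced curve of degree $d\geq 2$ with $\defect_{d-4}\Sigma_f=0$. If $D:g=0$ is a reduced curve such that $T\langle D\rangle\simeq T\langle C\rangle$, then $\deg g=d$ and $V_f\subset V_g$.
\end{prop}

\proof
Let $\varphi:T\langle C\rangle\to T\langle D\rangle$ be an isomorphism. Comparing first Chern classes, we get $\deg g=d$.

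Serre duality says that $\Ext^1(\mathcal F,\OO(-3))\simeq H^1(\mathcal F)^*$ for every coherent sheaf $\mathcal F$ on $\PP^2$, see \cite[Theorem III.7.1]{H}. Hence
$$\Ext^1(\J_f(d),\OO(1))\simeq H^1(\J_f(d-4))^*=0.$$
By \eqref{seq}, every map $T\langle C\rangle\to\OO(1)$ therefore extends to $\OO(1)^3$. Extending the three components of $i_g\circ\varphi$, we get a constant $3\times 3$ matrix $M$ with
$$i_g\circ\varphi=M\circ i_f.$$
The map $\nabla g\circ M$ vanishes on the image of $i_f$, so it induces a map $\J_f(d)\to\OO(d)$. Outside the finite set $\Sigma_f$ this is the multiplication by a regular function, which extends to $\PP^2$ and is thus a constant $\mu$. In other words,
$$\nabla g\cdot M=\mu\,\nabla f.$$
The matrix $M$ has rank at least $2$, since $M\circ i_f$ is injective. If $\mu$ were zero, two independent constant vector fields would annihilate $g$. Then $g$ would be the $d$-th power of a linear form, whereas $D$ is reduced. So $\mu\neq 0$, and $V_f\subset V_g$.
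\endproof

\begin{rk}
Extending an isomorphism to the sequences that define two sheaves is a standard device, familiar for instance from the theory of Steiner bundles \cite{DK}. The defects are also known to count syzygies: by \cite[Theorem 1]{D1}, the condition $\defect_{d-4}\Sigma_f=0$ means that all the relations of degree $d-1$ among $f_x,f_y,f_z$ are Koszul relations. That theorem, together with a variant of Lemma \ref{defect} (i), supplies the vanishing of syzygies used in \cite{D2}. The proof above does not use it.
\end{rk}

\section{The Torelli property} \label{sec:torelli}

\begin{definition}
A reduced curve $C\subset\PP^2$ is \emph{Torelli} if every reduced curve $D\subset\PP^2$ with $T\langle D\rangle\simeq T\langle C\rangle$ is equal to $C$.
\end{definition}

Nothing is assumed here about the degree or the singularities of $D$. We prove the results of Dimca and Sernesi in the following form.

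\begin{thm} \label{main}
Let $C$ be a plane curve of degree $d\geq 4$ whose singularities are $n$ nodes and $\kappa$ cusps, with $n+\kappa>0$. Then $C$ is Torelli in each of the following cases.

\medskip

\noindent (i) $n+2\kappa\leq d-3$.

\medskip

\noindent (ii) The base locus of $I_m(C)$ is $0$-dimensional for some $m$ with $2m\leq d-2$.
\end{thm}

By Lemma \ref{defect}, this is a special case of the next statement, in which all the singularities but one may be of any type.

\begin{thm} \label{criterion}
Let $C:f=0$ be a reduced plane curve of degree $d\geq 4$ having at least one node or cusp. If $\defect_{d-4}\Sigma_f=0$, then $C$ is Torelli.
\end{thm}

Proposition \ref{step1} is the first step of the proof. Here is the second.

\begin{lem} \label{step2}
Let $C:f=0$ be a curve of degree $d\geq 4$ having a node or a cusp at a point $p$. If $g\in S_d$ satisfies $V_f\subset V_g$, then $g$ is a constant multiple of $f$.
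\end{lem}

\proof
Choose linear coordinates such that $p=(0:0:1)$ and
$$f=z^{d-2}q(x,y)+z^{d-3}c(x,y)+\cdots,$$
where $q=xy$ for a node, while $q=y^2$ and $c(1,0)\neq 0$ for a cusp. By the order of a form $h$ we mean the order of vanishing of $h(x,y,1)$ at the origin. For $z=1$, the terms of lowest order of $f_x,f_y,f_z$ are
$$y,\ \ x,\ \ (d-2)xy\quad\text{(node)},\qquad\qquad c_x,\ \ 2y,\ \ (d-2)y^2\quad\text{(cusp)}.$$
In both cases these are linearly independent forms of degree $1$ or $2$; for a cusp, note that $x^2$ occurs in $c_x$. It follows that $\dim V_f=3$, so that $V_g=V_f$, and that
\begin{equation} \label{order}
\text{an element of $V_f$ of order at least $3$ is zero.}
\end{equation}

The derivatives of $g$ lie in $V_f$, so they vanish at $p$ and $g=z^{d-2}Q(x,y)+\cdots$ for some quadratic form $Q$. We claim that $Q=\lambda q$ with $\lambda\in\C$. For a node, this holds because $g_z\in V_f$ has order at least $2$, and so is a multiple of $f_z$. For a cusp, it holds because the linear terms $Q_x,Q_y$ of $g_x,g_y\in V_f$ are both multiples of $y$.

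Thus $h=g-\lambda f$ has order at least $3$, and its derivatives lie in $V_f$. Differentiation with respect to $z$ does not lower the order, so $h_z=0$ by \eqref{order}. Then $h_x$ and $h_y$ are forms of degree $d-1\geq 3$ in $x,y$ alone, and they too vanish by \eqref{order}. Hence $h=0$.
\endproof

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $D:g=0$ be a reduced curve with $T\langle D\rangle\simeq T\langle C\rangle$. By Proposition \ref{step1} we have $g\in S_d$ and $V_f\subset V_g$. Lemma \ref{step2} then gives $D=C$.
\end{proof}

\begin{rk} \label{compare}
Theorem \ref{main} contains the three Torelli theorems of \cite{DS}, for irreducible and reducible curves alike. We use the numbering of the arXiv version.

\medskip

(a) Theorem 5.7 there concerns nodal curves with $0<n<(d-1)/2$, and the introduction announces the bound $n\leq (d-1)/2$. Both are covered by (i), since $\lfloor (d-1)/2\rfloor\leq d-3$ for $d\geq 4$.

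\medskip

(b) Theorem 5.8 concerns nodal curves such that $I_m(C)$ has a $0$-dimensional base locus for some $m$ with $2m<d-1$. This is (ii) with $\kappa=0$. For reducible curves, the bounds in Theorems 5.7 and 5.8 are more restrictive.

\medskip

(c) Theorem 5.11 allows cusps. It assumes either the same condition on $I_m(C)$ with $2m<5d/6-2$, or that $n+2\kappa\leq 5d/12-1$. These hypotheses imply (ii) and (i) respectively.

\medskip

In all these statements $C$ is understood to be singular. This is necessary, since by \eqref{seq} the smooth curves $x^d+y^d+tz^d=0$, for $t\neq 0$, have isomorphic sheaves of logarithmic vector fields.
\end{rk}

\begin{rk}
For curves having only nodes and cusps, the statement of Lemma \ref{step2} is known from \cite{DS} and \cite[Theorem 1.1]{W}, and our contribution is the local proof. The analogous statement for one-nodal hypersurfaces is used by Kim and Tenie \cite{KT} in the Hodge-theoretic Torelli problem. They deduce it from \cite{W} for $d>3$, and they treat cubics by a direct calculation.
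\end{rk}

\begin{ex}
(i) A curve whose singularities are two nodes, or one cusp, is Torelli for $d\geq 5$ by Theorem \ref{main} (i). The bound in \cite{D2} requires $d\geq 6$ in both cases.

\medskip

(ii) By Theorem \ref{criterion}, a nodal quintic with exactly three nodes, not on a line, is Torelli. So is a nodal sextic with exactly six nodes, not on a conic.
\end{ex}

\end{document}
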